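\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{q}}

\title[Cyclotomic expansions by continuation in the rank]
{Cyclotomic Newton Expansions by Continuation in the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a knot $K$ with framing zero, consider the reduced $SU(n)$ invariants
$J_r^{SU(n)}(K;q)$ in the symmetric colors $r\ge0$, and put
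$\{m\}=q^m-q^{-m}$. Chen, Liu, and Zhu conjectured, and Fang and Zhou
proved, that
\[
 J_r^{SU(n)}(K;q)=\sum_{k=0}^{r}
 \left(\prod_{i=0}^{k-1}\{r-i\}\{r+n+i\}\right)H_k^{(n)}(K;q)
\]
with $H_k^{(n)}(K;q)\in\Z[q^{\pm1}]$. We give a short elementary proof.
A finite state sum yields an integral one-sided expansion. A linear
recurrence in $n$ carries its integrality to negative $n$. There the
symmetry $r\mapsto-n-r$ of the kernel is the duality of exterior powers,
and the two-sided expansion follows by dividing by a quadratic
polynomial. The recurrence argument then carries the result back to
positive $n$. The proof uses no integral form or center of a quantum
group, no completion, and no root of unity. It also recovers the
rank-uniform expansion of Fang and Zhou.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Habiro showed that the colored Jones polynomials of a knot have a Newton
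expansion in the color whose coefficients are integral Laurent
polynomials \cite{Habiro02,Habiro08}. His argument places the universal
invariant of the knot in the completed center of an integral quantum
group. Chen--Liu--Zhu conjectured an analogous expansion for the
symmetric colors of $SU(n)$ \cite[Conjecture~1.3]{CLZ15} and established
it for double-twist knots \cite{CLZ21}.

Fang--Zhou proved the conjecture for all knots \cite[Theorem~1.1]{FZ26}.
They start from the integrality theorem of Beliakova--Gorsky for the
universal $\mathfrak{gl}_n$ invariant \cite{BG24}, which gives a
one-sided expansion. They then construct a reflection of the completed
center, descend the resulting power series at each cyclotomic prime, and
remove denominators. To our knowledge this is the only earlier proof.
The shorter divisibility argument of \cite[Theorem~8.4]{FZ26} and
\cite[Theorem~1.1]{FZrect} proves a weaker statement, in which the $k$th
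coefficient may have the denominator $\{1\}\{2\}\cdots\{k\}$.

We write $\{m\}=q^m-q^{-m}$ and $\{k\}!=\{1\}\cdots\{k\}$. For $n\ge2$,
let $J_r^{SU(n)}(K;q)$ be the quantum $\mathfrak{sl}_n$ invariant of a
zero-framed knot $K$ in the color $\operatorname{Sym}^r\mathbb C^n$,
divided by its value on the unknot. Our purpose is a simpler proof of the
following theorem.

\begin{theorem}[Cyclotomic expansion; Fang--Zhou]\label{thm:main}
Let $K$ be a zero-framed knot and let $n\ge2$. There are unique
$H_k^{(n)}(K;q)\in\Z[q^{\pm1}]$, $k\ge0$, such that
\begin{equation}\label{eq:main}
 J_r^{SU(n)}(K;q)=\sum_{k=0}^{r}
 \left(\prod_{i=0}^{k-1}\{r-i\}\{r+n+i\}\right)H_k^{(n)}(K;q)
 \qquad(r\ge0),
\end{equation}
and $H_0^{(n)}(K;q)=1$.
\end{theorem}

The proof treats all ranks together. Let $\HH_r(K;A,q)$ be the reduced
HOMFLY--PT polynomial in the one-row color $(r)$, so that
$\HH_r(K;q^n,q)=J_r^{SU(n)}(K;q)$. Put $\{m;A\}=Aq^m-A^{-1}q^{-m}$, and
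define $\mathsf H_k(K;A,q)\in\Q(A,q)$ by the triangular system
\begin{equation}\label{eq:uniform}
 \HH_r(K;A,q)=\sum_{k=0}^{r}
 \left(\prod_{i=0}^{k-1}\{r-i\}\{r+i;A\}\right)\mathsf H_k(K;A,q)
 \qquad(r\ge0).
\end{equation}
We also obtain \cite[Theorem~1.2]{FZ26}, in the following form.

\begin{theorem}[Rank-uniform coefficients]\label{thm:uniform}
Let $K$ be a zero-framed knot.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item Each $\mathsf H_k(K;A,q)$ lies in $\Q(q)[A^{\pm1}]$, and
$\mathsf H_k(K;q^n,q)\in\Z[q^{\pm1}]$ for every $n\in\Z$. For $n\ge2$
this value is $H_k^{(n)}(K;q)$.
\item For $k\ge1$, one has
$\{k\}!\,\mathsf H_k(K;A,q)=\{-1;A\}\,G_k(K;A,q)$ with
$G_k\in\Z[A^{\pm1},q^{\pm1}]$.
\end{enumerate}
\end{theorem}

\subsection*{Contributions and proof strategy}
As in \cite{FZ26}, we combine a one-sided expansion with the reflection
$r\mapsto-n-r$ and descend through $z\mapsto z+z^{-1}$. For $n>0$ the
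reflection sends every color to a negative integer, where no knot
polynomial is defined. This is why \cite{FZ26} works in completions.
The new step here is to change the rank instead. For a rational function
of $A$, integrality at $A=q^n$ for all $n\gg0$ is equivalent to
integrality for all $n\ll0$ (Lemma~\ref{lem:continuation}). At $n=-N$
the reflection permutes the actual colors $0,\ldots,N$, and the descent
concerns a single Laurent polynomial.

We also prove the one-sided expansion directly from the Hecke
$R$-matrix, so \cite{BG24} is not needed. That part adapts known ideas.
The stochastic form of the $R$-matrix is Jones's bowling-ball model
\cite{Jones87}, as extended and cabled by Bigelow \cite{Bigelow}.
Enlarging the state sum of a long knot so that the color becomes a
variable goes back to Rozansky \cite{Rozansky98}; see also
\cite{Willetts}, and \cite{Gruen} for symmetric colors of
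$\mathfrak{sl}_n$. Garoufalidis--Wheeler derive the one-sided expansion
for $n=2$ from such a sum \cite[Corollary~1.4 and Section~2.1]{GW26}.
Connectedness of the knot is used in the same way for Verma traces in
\cite{FZnonsym}, where integrality is still taken from \cite{BG24}.
The negative-rank reflection is familiar from work on the differential
expansion \cite{KM15}. It is \cite[Lemma~8.3]{FZ26}, where it serves the
weaker statement mentioned above. We include proofs of all these steps;
the quoted facts are listed in Section~\ref{sec:input}.

\section{Conventions and standard input}\label{sec:input}

Put
\[
 R=\Z[q^{\pm1}],\qquad \Bbbk=\Q(q),\qquad t=q^{-2}.
\]
The knot $K$ is fixed. We abbreviate $\HH_r(K;A,q)$ and
$\mathsf H_k(K;A,q)$ to $\HH_r(A)$ and $\mathsf H_k(A)$.

\subsection{The braid formula}

We recall the construction of the Reshetikhin--Turaev invariant
\cite{RT90} in the conventions of \cite[Sections~2--4]{LZ10}. Let $V$ be
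the defining module of $U_q(\mathfrak{sl}_n)$, with basis
$v_0,\ldots,v_{n-1}$.

\begin{enumerate}[label=\textup{(RT\arabic*)},leftmargin=3.6em]
\item The braiding of $V\otimes V$ is $q^{-1/n}g$, where
\[
 g(v_i\otimes v_j)=
 \begin{cases}
  q\,v_i\otimes v_i,&i=j,\\
  v_j\otimes v_i,&i<j,\\
  v_j\otimes v_i+(q-q^{-1})\,v_i\otimes v_j,&i>j.
 \end{cases}
\]
The pivotal element $\mu=K_{2\rho}$ is group-like, and
$\mu v_i=q^{n-1}t^{i}v_i$.

\item Let $g_p$ denote $g$ acting on the factors $p,p+1$. The $r$th
symmetric power is the irreducible module
$S^r=V^{\otimes r}/\sum_p\operatorname{im}(g_p-q)$. By naturality, its
braiding is induced by the $r$-cable of a crossing. Its twist is
$\theta_r=q^{r(r-1)+nr-r^2/n}$ \cite[Lemma~3.2 and Theorem~4.1]{LZ10}.

\item Let $K$ be the closure of an $m$-strand braid $\beta$ with
exponent sum $w$, and let $\beta$ act on $(S^r)^{\otimes m}$ through the
braiding. The partial trace over the last $m-1$ factors satisfies
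\begin{equation}\label{eq:braid-formula}
 \theta_r^{-w}\Tr_{2,\ldots,m}
 \bigl(\beta\circ(1\otimes\mu^{\otimes(m-1)})\bigr)
 =J_r^{SU(n)}(K;q)\id_{S^r}.
\end{equation}
\end{enumerate}

\subsection{Colored HOMFLY--PT polynomials}

The skein relation is $AP_{L_+}-A^{-1}P_{L_-}=(q-q^{-1})P_{L_0}$. For a
partition $\lambda$, the unreduced invariant $W_\lambda(K)$ is a linear
combination of HOMFLY--PT polynomials of satellites of $K$. The patterns
and the coefficients, which lie in $\Bbbk[A^{\pm1}]$, depend only on
$\lambda$. The reduced invariant is
$\HH_\lambda=W_\lambda(K)/W_\lambda(U)$, where $U$ is the unknot, and
$\HH_r=\HH_{(r)}$.

\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.6em]
\item One has $\HH_\lambda(K;A,q)\in\Z[A^{\pm1},q^{\pm1}]$
\cite[Theorem~1]{Morton07}.
\item If $n\ge2$ and $\lambda$ has at most $n$ parts, then
$\HH_\lambda(K;q^n,q)$ is the reduced $U_q(\mathfrak{sl}_n)$ invariant
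of $K$ in the irreducible color of highest weight $\lambda$
\cite[Section~4]{LZ10}, \cite{AM98}.
\item With $\lambda'$ the transposed partition,
\[
 \HH_\lambda(K;A,q^{-1})=\HH_{\lambda'}(K;A,q),\qquad
 \HH_\lambda(K;-A,q)=\HH_\lambda(K;A,q).
\]
For $W_\lambda$ these identities hold with the sign $(-1)^{|\lambda|}$
\cite[Theorems~3.3 and~3.6]{CLPZ23}, which cancels in the quotient.
\end{enumerate}
In the proof of Theorem~\ref{thm:main}, (H1) serves only to ensure that
the substitutions $A=q^n$ are defined.

\section{Newton interpolation and continuation in the rank}
\label{sec:algebra}

\subsection{Newton coefficients}

Given distinct nodes $\xi_0,\ldots,\xi_k$ and values $f_0,\ldots,f_k$ in
a field, the triangular system
\[
 f_r=\sum_{j=0}^{r}h_j\prod_{i=0}^{j-1}(\xi_r-\xi_i)\qquad(0\le r\le k)
\]
has a unique solution. These \emph{Newton coefficients} are the divided
differences
\begin{equation}\label{eq:divided-difference}
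 h_j=\sum_{r=0}^{j}
 \frac{f_r}{\prod_{0\le i\le j,\ i\ne r}(\xi_r-\xi_i)}.
\end{equation}
For the nodes $X_r(A)=Aq^{2r}+A^{-1}q^{-2r}$ one has
\[
 X_r(A)-X_i(A)=\{r-i\}\{r+i;A\}.
\]
Hence the $\mathsf H_k(A)$ are the Newton coefficients of the values
$\HH_r(A)$ at the nodes $X_r(A)$. By \eqref{eq:divided-difference},
$\mathsf H_k$ is defined at every nonzero value of $A$ for which
$X_0,\ldots,X_k$ remain distinct, and there it equals the Newton
coefficient of the specialized data.

\begin{lemma}[Integrality criterion]\label{lem:newton}
Let $\xi_0,\ldots,\xi_k\in R$ be distinct and let
$f_0,\ldots,f_k\in\Bbbk$. Then $h_0,\ldots,h_k\in R$ if and only if some
$P\in R[Y]$ satisfies $P(\xi_r)=f_r$ for $0\le r\le k$. If the nodes are
units of $R$, one may allow $P\in R[Y^{\pm1}]$.
\end{lemma}

\begin{proof}
Put $p_j=\prod_{i<j}(Y-\xi_i)$. These polynomials are monic, so
$p_0,\ldots,p_k$ form an $R$-basis of $R[Y]/(p_{k+1})$. The coordinates
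of $P$ in this basis are the Newton coefficients of its values. If the
nodes are units, so is $p_{k+1}(0)$, and then $Y$ is invertible modulo
$p_{k+1}$.
\end{proof}

\subsection{Continuation in the rank}

A rational function that is integral at all large integers is a
polynomial and is integral at every integer. We need the following
$q$-analogue of this classical fact; for the polynomial case compare
\cite{HH17}.

\begin{lemma}[Continuation]\label{lem:continuation}
Let $f\in\Bbbk(A)$. Suppose that $f(q^n)$ is defined and lies in $R$
for all $n\gg0$, or for all $n\ll0$. Then $f\in\Bbbk[A^{\pm1}]$, and
$f(q^n)\in R$ for every $n\in\Z$.
\end{lemma}

\begin{proof}
Write $f=\varphi/\psi$ with $\varphi,\psi\in R[A]$ coprime in
$\Bbbk[A]$. Clearing denominators in a B\'ezout identity gives
$\alpha\varphi+\gamma\psi=\delta$ with $\alpha,\gamma\in R[A]$ and
$0\ne\delta\in R$. Thus $\psi(q^n)$ divides $\delta$ in $R$ whenever
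$f(q^n)\in R$. For such $n$, the difference between the highest and
lowest exponents of $q$ in $\psi(q^n)$ is therefore bounded. If $\psi$
involved two different powers of $A$, this difference would tend to
infinity with $|n|$. So $\psi$ is a monomial in $A$, and
$f=\sum_{j=-d}^{d}c_jA^j$ for some $d\ge0$ and $c_j\in\Bbbk$.

The sequence $f(q^n)=\sum_jc_j(q^j)^n$, $n\in\Z$, satisfies the linear
recurrence with characteristic polynomial
$\prod_{j=-d}^{d}(Y-q^j)\in R[Y]$. This polynomial has leading
coefficient $1$ and constant term $-1$. The recurrence can thus be
solved over $R$ in both directions, and $2d+1$ consecutive terms in $R$
force all terms to lie in $R$.
\end{proof}

\section{The one-sided expansion from a state sum}\label{sec:state-sum}

Fix $n\ge2$. We show that, on any finite range of colors,
$J_r^{SU(n)}(K;q)$ is an integral Laurent polynomial in $t$ and $t^r$.

\subsection{The stochastic basis}

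Identify a word $i_1\cdots i_M$ in the letters $0,\ldots,n-1$ with the
vector $q^{-\mathrm{inv}}\,v_{i_1}\otimes\cdots\otimes v_{i_M}$, where
$\mathrm{inv}$ counts the pairs $p<p'$ with $i_p>i_{p'}$. By (RT1), the
operator $T_p=q^{-1}g_p$ and its inverse act on the letters in positions
$p,p+1$ by
\begin{equation}\label{eq:T}
\begin{aligned}
 T(ij)&=
 \begin{cases}
  (ji),&i\le j,\\
  t\,(ji)+(1-t)\,(ij),&i>j,
 \end{cases}\\
 T^{-1}(ij)&=
 \begin{cases}
  (ji),&i\ge j,\\
  t^{-1}(ji)+(1-t^{-1})\,(ij),&i<j.
 \end{cases}
\end{aligned}
\end{equation}
The image of $T_p-1$ is spanned by the differences of words related by
swapping these two positions. Hence $(S^r)^{\otimes m}$ has a basis
consisting of words with $m$ blocks of length $r$, taken modulo
permutations within each block. We record a block as a monomial of
degree $r$ in commuting variables $x_0,\ldots,x_{n-1}$, and write the
basis vectors as $(u_1|\cdots|u_m)$. This basis is a rescaling of a
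tensor product of weight bases, so it gives the same diagonal matrix
entries. On a block $x_0^{b_0}\cdots x_{n-1}^{b_{n-1}}$, the element
$\mu$ acts by $q^{(n-1)r}t^{\sum_iib_i}$.

Let $C$ be the operator on two adjacent blocks obtained by placing $T$
at each of the $r^2$ crossings of a cabled positive crossing. By (RT2),
the braiding of $S^r$ is
\[
 q^{r^2-r^2/n}\,C=\theta_r\,q^{-(n-1)r}\,C.
\]
In \eqref{eq:braid-formula} we may therefore use $C^{\pm1}$ at the
crossings and $t^{\sum_iib_i}$ in place of $\mu$, provided that we
replace $\theta_r^{-w}$ by
\begin{equation}\label{eq:prefactor}
 q^{-(n-1)r(w-m+1)}=t^{r\nu},\qquad \nu=\tfrac12(n-1)(w-m+1).
\end{equation}
The permutation of $\beta$ is an $m$-cycle, so $w\equiv m-1\pmod2$ and
$\nu\in\Z$.

\subsection{Crossing weights}

We first move one letter $i$ across a block
$u=x_0^{b_0}\cdots x_{n-1}^{b_{n-1}}$ of length $r$, by the operator
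$T_r\cdots T_1$. With $s_j=b_0+\cdots+b_{j-1}$, the result is
\begin{equation}\label{eq:one-letter}
 (x_i\,|\,u)\longmapsto
 t^{s_i}\,(u\,|\,x_i)
 +\sum_{j<i}t^{s_j}(1-t^{b_j})\,(ux_i/x_j\,|\,x_j).
\end{equation}
Indeed, the braid relations give
$(T_r\cdots T_1)T_{p+1}=T_p(T_r\cdots T_1)$ for $1\le p<r$, so we may
arrange the letters of $u$ in increasing order. On meeting a letter
$j<i$, the moving letter either passes, with weight $t$, or stays behind
and lets $j$ move on, with weight $1-t$. In the second case $j$ meets
only letters $\ge j$ and passes them all with weight $1$. The $b_j$
copies of $j$ together contribute
$t^{s_j}(1-t)(1+t+\cdots+t^{b_j-1})=t^{s_j}(1-t^{b_j})$. If no exchange
occurs, the weight is $t^{s_i}$. This proves \eqref{eq:one-letter}.

A \emph{label} is a vector $a=(a_1,\ldots,a_{n-1})\in\Z_{\ge0}^{n-1}$,
and its \emph{size} is $|a|=\sum_ia_i$. In color $r$, a label of size at
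most $r$ stands for the block
$x_0^{r-|a|}x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}$. At a crossing, let $a,a'$
be the incoming and outgoing labels of the strand that enters on the
left, and let $b,b'$ be those of the other strand.

\begin{lemma}[Color-independent weights]\label{lem:weights}
For all labels $a,b,a',b'$ there are
$\omega^\pm(a,b;a',b')\in\Z[t^{\pm1},y^{\pm1}]$ such that, for every
$r\ge0$, the value of $\omega^\pm(a,b;a',b')$ at $y=t^r$ is
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item the coefficient of $(b'|a')$ in $C^{\pm1}(a|b)$, if all four
labels have size at most $r$;
\item zero, if $|a|\le r<|a'|$ or $|b|\le r<|b'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
To compute $C(a|b)$, write the left block in increasing order and move
its letters across the right block one at a time, beginning with the
rightmost. The $|a|$ nonzero letters cross first. The $r-|a|$ zeros
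follow, and by \eqref{eq:one-letter} they cross with weight $1$ and
change nothing. Thus $r$ enters the calculation only through the
quantity $t^{b_0}=t^rt^{-|b|}$ in \eqref{eq:one-letter}, where $b$ is
the current label of the block being crossed.

Replace $t^{b_0}$ by $yt^{-|b|}$ throughout \eqref{eq:one-letter}. This
gives a rule for labels $b$ of any size, with coefficients in
$\Z[t^{\pm1},y]$ and no reference to $r$. No entry of a label becomes
negative, because $1-t^{b_j}=0$ when $b_j=0$. For arbitrary $a$ and $b$,
apply this rule to the $|a|$ nonzero letters of $a$ in the order above.
Define $\omega^+(a,b;a',b')$ as the total coefficient of the outcomes in
which the crossed block ends with label $b'$ and the nonzero emerging
letters are counted by $a'$.

Only $|a|$ letters emerge, so $|a'|\le|a|$ in every outcome. The size of
$b$ grows only in the term $j=0$ of \eqref{eq:one-letter}, and then by
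one. That term has coefficient $1-yt^{-|b|}$, which vanishes when
$y=t^r$ and $|b|=r$. Hence, at $y=t^r$, a label $b$ of size at most $r$
keeps size at most $r$ at every step. This proves (ii). It also shows
that for $|a|,|b|\le r$ the calculation is exactly that of $C(a|b)$,
which proves (i).

By \eqref{eq:T}, reversing words and inverting $t$ turns the rule for
$T$ into the rule for $T^{-1}$. It therefore turns $C$ into $C^{-1}$.
So we may take $\omega^-(a,b;a',b')$ to be $\omega^+(b,a;b',a')$ with
$t$ and $y$ inverted.
\end{proof}

\subsection{The truncated state sum}

\begin{proposition}[One-sided integrality]\label{prop:one-sided}
For every $n\ge2$ and $k\ge0$ there is $P\in R[y^{\pm1}]$ such that
\[
 P(t^r)=J_r^{SU(n)}(K;q)\qquad(0\le r\le k).
\]
\end{proposition}

\begin{proof}
Close all strands of $\beta$ except the first. Since $K$ is a knot, the
resulting diagram is a single arc. The crossings cut it into edges,
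which we order along the arc. A \emph{state} assigns a label to each
edge, with label $0$ on the first and last edges. Its \emph{weight} in
$\Z[t^{\pm1},y^{\pm1}]$ is the product of $y^\nu$, the weights
$\omega^\pm$ of all crossings, and a factor $t^{\sum_iia_i}$ for the
label $a$ of each of the $m-1$ closing arcs.

Take the diagonal entry of \eqref{eq:braid-formula} at $x_0^r$. By
\eqref{eq:prefactor} and Lemma~\ref{lem:weights}(i), $J_r^{SU(n)}(K;q)$
is the total weight, at $y=t^r$, of the states whose labels all have
size at most $r$.

Every other state has weight zero at $y=t^r$. To see this, consider the
first edge whose label has size greater than $r$. It is not the initial
edge, and the preceding edge has a label of size at most $r$. The
crossing between them has weight zero by Lemma~\ref{lem:weights}(ii).
We may therefore take $P$ to be the total weight of the finitely many
states whose labels all have size at most $k$.
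\end{proof}

\section{Negative-rank reflection and descent}\label{sec:reflection}

\begin{lemma}[Reflection]\label{lem:reflection}
For $N\ge2$ and $0\le r\le N$, one has
$\HH_r(q^{-N})=\HH_{N-r}(q^{-N})$.
\end{lemma}

\begin{proof}
By (H3) and (H2), $\HH_r(K;q^N,q^{-1})=\HH_{(1^r)}(K;q^N,q)$ is the
reduced $U_q(\mathfrak{sl}_N)$ invariant of $K$ in the color
$\Lambda^rV$. The Hopf structure, the universal $R$-matrix, and the
pivotal element of $U_q(\mathfrak{sl}_N)$ do not depend on the numbering
of the simple roots. Twisting a color by the diagram automorphism
$i\mapsto N-i$ therefore leaves the invariant unchanged. This twist
takes $\Lambda^rV$ to $\Lambda^{N-r}V$; for $r=0,N$ both modules are
trivial. Hence $\HH_r(K;q^N,q^{-1})=\HH_{N-r}(K;q^N,q^{-1})$. Now
replace $q$ by $q^{-1}$.
\end{proof}

\begin{proposition}[Integrality at negative rank]\label{prop:negative}
If $k\ge0$ and $N\ge2k+2$, then $\mathsf H_k(q^{-N})$ is defined and
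lies in $R$.
\end{proposition}

\begin{proof}
Let $B_j(A)\in\Bbbk[A^{\pm1}]$, $j\ge0$, be the Newton coefficients of
the values $\HH_r(A)$ at the nodes $t^r$. By
Proposition~\ref{prop:one-sided} and Lemma~\ref{lem:newton},
$B_j(q^n)\in R$ for all $n\ge2$. Lemma~\ref{lem:continuation} gives
$B_j(q^{-N})\in R$. Put
\[
 z_r=q^{N-2r}=q^Nt^r,\qquad
 P(z)=\sum_{j=0}^{N}B_j(q^{-N})\prod_{i=0}^{j-1}(q^{-N}z-t^i)\in R[z].
\]
Then $P(z_r)=\HH_r(q^{-N})$ for $0\le r\le N$. Since
$z_{N-r}=z_r^{-1}$, Lemma~\ref{lem:reflection} gives
\begin{equation}\label{eq:symmetric-values}
 P(z_r)=P(z_r^{-1})=\HH_r(q^{-N})\qquad(0\le r\le N).
\end{equation}

Divide $P(z)$ by the monic polynomial $z^2-Xz+1$ in $R[X][z]$, and let
$F_0(X)+zF_1(X)$ be the remainder. Thus $F_0,F_1\in R[X]$ and
\[
 P(z)=F_0(z+z^{-1})+zF_1(z+z^{-1}).
\]
For $0\le r\le k$, put $\xi_r=z_r+z_r^{-1}=X_r(q^{-N})$. The exponents
$N-2r$ are distinct and positive, so the $\xi_r$ are distinct and
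$z_r\ne z_r^{-1}$. By \eqref{eq:symmetric-values},
$(z_r-z_r^{-1})F_1(\xi_r)=0$. Hence $F_1(\xi_r)=0$, and
\[
 F_0(\xi_r)=\HH_r(q^{-N})\qquad(0\le r\le k).
\]
By Lemma~\ref{lem:newton}, the $k$th Newton coefficient of these values
at the nodes $\xi_r$ lies in $R$. That coefficient is
$\mathsf H_k(q^{-N})$.
\end{proof}

\section{The cyclotomic expansion in every rank}\label{sec:main-proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}\textup{(i)}]
Fix $k$. By Proposition~\ref{prop:negative}, the rational function
$\mathsf H_k(A)$ takes values in $R$ at $A=q^n$ for all $n\ll0$. By
Lemma~\ref{lem:continuation}, it lies in $\Bbbk[A^{\pm1}]$ and
$\mathsf H_k(q^n)\in R$ for every $n\in\Z$.

For $n\ge2$, substitute $A=q^n$ in \eqref{eq:uniform}. Since
$\{r+i;q^n\}=\{r+n+i\}$, we obtain \eqref{eq:main} with
$H_k^{(n)}(K;q)=\mathsf H_k(q^n)\in R$. The system \eqref{eq:main} is
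triangular with nonzero diagonal, so its solution is unique. Its row
$r=0$ reads $H_0^{(n)}=J_0^{SU(n)}=1$.
\end{proof}

The main theorem is now proved. The remaining assertion concerns the
denominators of $\mathsf H_k$ when $A$ is kept as a variable.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}\textup{(ii)}]
Put $D_k=\{k\}!\,\mathsf H_k\in\Bbbk[A^{\pm1}]$. The row $r=k$ of
\eqref{eq:uniform} is
\[
 \HH_k(A)=\sum_{j=0}^{k}\qbinom{k}{j}
 \left(\prod_{i=0}^{j-1}\{k+i;A\}\right)D_j,
 \qquad
 \qbinom{k}{j}=\frac{\{k\}!}{\{j\}!\{k-j\}!}\in R.
\]
Suppose inductively that $D_j\in R[A^{\pm1}]$ for $j<k$. By (H1),
$D_k\prod_{i<k}\{k+i;A\}\in R[A^{\pm1}]$. Each factor
$\{l;A\}=A^{-1}q^l(A^2-q^{-2l})$ is a unit times a monic polynomial in
$R[A]$, so long division gives $D_k\in R[A^{\pm1}]$.

At $A=q$ the skein relation assigns the value $1$ to every link. Hence
$W_{(r)}(K)$ and $W_{(r)}(U)=\prod_{i<r}\{i;A\}/\{r\}!$ agree at $A=q$,
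where the latter equals $1$. With (H3), this gives $\HH_r(\pm q)=1$ for
all $r$. For either sign the nodes $X_r(\pm q)$ are distinct, so
$\mathsf H_k(\pm q)=0$ for $k\ge1$. Thus
$\{-1;A\}=A^{-1}q^{-1}(A^2-q^2)$ divides $D_k$ in $R[A^{\pm1}]$.
\end{proof}

\section{Examples}\label{sec:examples}

As a check on the conventions, take the right-handed trefoil, with
$\beta=\sigma_1^3$ and $\nu=n-1$, in color $r=1$. By \eqref{eq:T}, the
diagonal entry of $T^3$ at the word $(0j)$ is $1$ for $j=0$ and $t(1-t)$
for $j>0$. The state sum gives
\[
 J_1^{SU(n)}=t^{n-1}\Bigl(1+t(1-t)\sum_{j=1}^{n-1}t^j\Bigr)
 =1-q^{-2n}\{n-1\}\{n+1\}.
\]
So $H_1^{(n)}=-q^{-2n}\{n-1\}/\{1\}$. After $q\mapsto q^{-1}$ this is
the value for the left-handed trefoil in \cite[Example~2.6]{CLZ15}.

The figure-eight knot illustrates Lemma~\ref{lem:continuation}. By
\cite[Example~2.5]{CLZ15},
$\mathsf H_k(A)=\prod_{i=0}^{k-1}\{i-1;A\}/\{k\}!$. For $k\ge1$ this is
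not in $R[A^{\pm1}]$, but its values at both ends are integral:
\[
 \mathsf H_k(q^{-N})=(-1)^k\qbinom{N+1}{k}\quad(N\ge k),
 \qquad
 \mathsf H_k(q^n)=\qbinom{n+k-2}{k}\quad(n\ge2).
\]

\section{Conclusion and further questions}\label{sec:outlook}

The two families of factors in the Chen--Liu--Zhu kernel have separate
elementary sources. The factors $\{r-i\}$ come from the geometric series
in \eqref{eq:one-letter} and the connectedness of the knot. The factors
$\{r+n+i\}$ come from the duality of exterior powers at negative $n$.
Continuation in the rank lets the two be used together. The case $n=2$
is Habiro's expansion for knots, which is thus reproved along the way.

Two questions remain. First, the reflection also holds for rectangular
colors of fixed height \cite[Proposition~2.2]{FZrect}. Is there a
crossing rule for those colors as short as \eqref{eq:one-letter}?
Second, our proof for one rank uses infinitely many others. Is there an
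equally elementary argument within a single rank, which might then apply
to other Lie types?

\end{document}
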